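\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kon}{\mathcal{K}_o^n}
\newcommand{\dlat}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\LE}{G}
\DeclareMathOperator{\Ra}{R}
\DeclareMathOperator{\lE}{g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}

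\numberwithin{equation}{section}

\begin{document}

\title[Lattice points of symmetric convex bodies]{On the Betke--Henk--Wills lower bound\\ for symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Successive minima, lattice point enumerator, volume, cone-volume measure, symmetric convex body}
\subjclass[2020]{52C07, 11H06, 11P21, 52A40}

\begin{abstract}
Betke, Henk and Wills conjectured in 1993 that an $o$-symmetric convex body
$K\subset\R^n$ with successive minima $\lambda_i\leq2$ contains at least
$\vol(K)\prod_i(1-\lambda_i/2)$ integer points. We show that this holds if
and only if $n\leq2$, and we determine what is true in higher dimensions. For
fixed $n$, the bound is correct to first order, uniformly in $K$. For growing
$n$, it fails by exponential factors: the smallest possible ratio of lattice
point number and volume is $\exp(-\Theta(\tau))$ up to a constant factor, where
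$\tau=\sum_i\min\{1,n^2\lambda_i^2\}$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Kon$ for the family of $o$-symmetric convex bodies in $\R^n$, that
is, of compact convex sets $K=-K$ whose interior $\inte K$ is not empty. The
volume of $K$ is $\vol(K)$, and $\|\cdot\|_K$ is the norm with unit ball $K$.
For a lattice $\Lambda\subset\R^n$ of rank $n$ and a bounded set $M$, let
$\LE(M,\Lambda)=\#(M\cap\Lambda)$. Our references for convex bodies and
lattices are \cite{Schneider} and \cite{GL}, respectively.

The successive minima $\lambda_i=\lambda_i(K,\Lambda)$, $1\leq i\leq n$, are
the smallest numbers such that $\lambda_iK$ contains $i$ linearly independent
points of $\Lambda$. By Minkowski's 2nd theorem,
\begin{equation}\label{eq:mink}
\lambda_1\cdots\lambda_n\vol(K)\leq2^n\det\Lambda .
\end{equation}
When the minima are small, the number of lattice points of $K$ should be
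close to $\vol(K)/\det\Lambda$. So we consider the ratio
\[
\Ra(K,\Lambda)=\frac{\LE(\inte K,\Lambda)\det\Lambda}{\vol(K)}.
\]
A theorem of van der Corput (see \cite[Ch.~2, Sect.~7]{GL}) gives
$\Ra(K,\Lambda)\geq2^{-n}$ for all $K\in\Kon$, and the following refinement
was proposed in \cite[Conj.~2.2]{BHW} (see also \cite[Conj.~2]{FL} and
\cite[Sect.~5]{AH}).

\begin{conjecture}[Betke, Henk \& Wills]
Let $K\in\Kon$ and let $\Lambda$ be a lattice with
$\lambda_n(K,\Lambda)\leq2$. Then
\begin{equation}\label{eq:conj}
\Ra(K,\Lambda)\geq\prod_{i=1}^n\left(1-\frac{\lambda_i}{2}\right).
\end{equation}
\end{conjecture}

Boxes with integral vertices give equality for $\Lambda=\Z^n$. Replacing
$\inte K$ by $K$ leads to an equivalent conjecture, as one sees by shrinking
$K$ slightly.

Freyer and Lucas \cite{FL} verified \eqref{eq:conj} for lattice polygons. In
arbitrary dimension they proved
\begin{equation}\label{eq:FL}
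\Ra(K,\Lambda)\geq\prod_{i=1}^n\left(1-\frac{n\lambda_i}{2}\right)
\quad\text{ if }\quad\lambda_n\leq\frac2n.
\end{equation}
This holds without symmetry, if the minima are taken with respect to
$(K-K)/2$. For such general bodies there is a companion conjecture with the
factors $1\pm i\lambda_i/2$. Recent progress on it, including the lower bound
in the plane, is due to Wang and Xue \cite{WX}. Our first result decides the
symmetric conjecture in every dimension.

\begin{theorem}\label{thm:main}
Inequality \eqref{eq:conj} is true for $n\leq2$. For every $n\geq3$ it is
false, and there are counterexamples with arbitrarily small $\lambda_n$.
\end{theorem}

The counterexamples are given in Section~\ref{s:examples}, and the planar case
is proved in Section~\ref{s:plane}. They leave the question of what should
replace \eqref{eq:conj}, which we study for fixed and for growing dimension.

If $P\in\Kon$ is a lattice polytope, then
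$\LE(\inte kP,\Z^n)=\vol(P)k^n-\lE_{n-1}(P)k^{n-1}+O(k^{n-2})$ for $k\in\N$,
where $\lE_{n-1}(P)$ is the lattice surface area. Thus the first order term of
\eqref{eq:conj} for $kP$ is the inequality
\begin{equation}\label{eq:HSW}
\frac{\lE_{n-1}(P)}{\vol(P)}\leq\frac12\sum_{i=1}^n\lambda_i(P,\Z^n)
\end{equation}
of Henk, Sch\"urmann and Wills \cite{HSW}. It was extended to non-symmetric
rational polytopes by Henk, Henze and Hern\'andez Cifre \cite[Sect.~4]{HHH}.
The idea in both papers is to sort the facets according to the flag of
subspaces defined by the successive minima, to bound the contribution of a
facet by its cone-volume, and to sum by parts. In Section~\ref{s:large} we
apply this idea to the error terms of the lattice point count itself. This
needs no rationality and gives a bound which is uniform in the body.

\begin{theorem}\label{thm:first}
For every $n\in\N$ and $\e>0$ there is a $\delta>0$ such that all $K\in\Kon$
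and all lattices $\Lambda$ with $\lambda_n(K,\Lambda)\leq\delta$ satisfy
\[
\bigl|\Ra(K,\Lambda)-1\bigr|\leq\left(\frac12+\e\right)\sum_{i=1}^n\lambda_i.
\]
\end{theorem}

So for large bodies the conjecture holds with any constant greater than $1/2$,
although by Theorem~\ref{thm:main} it fails with $1/2$ itself. When the
dimension grows, a second order term dominates. For positive numbers
$\mu_1,\dots,\mu_n$ we put
\[
\tau(\mu_1,\dots,\mu_n)=\sum_{i=1}^n\min\bigl\{1,n^2\mu_i^2\bigr\}.
\]

\begin{theorem}\label{thm:tau}\
\begin{enumerate}[i)]
\item Let $K\in\Kon$, let $\Lambda$ be a lattice, and let
$\tau=\tau(\lambda_1,\dots,\lambda_n)$. Then
\[
\Ra(K,\Lambda)\geq\max\left\{1-3\sqrt{\tau},\ \frac1{45}\,e^{-6\tau}\right\}.
\]
\item Let $0<\mu_1\leq\dots\leq\mu_n$ and $\tau=\tau(\mu_1,\dots,\mu_n)$. Then
there is a polytope $K\in\Kon$ with $\lambda_i(K,\Z^n)\leq\mu_i$,
$1\leq i\leq n$, and
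\[
\Ra(K,\Z^n)\leq2\,e^{-\tau/300}.
\]
\end{enumerate}
\end{theorem}

Part i) is proved in Section~\ref{s:general} and part ii) in
Section~\ref{s:examples}. Together they determine the smallest value of
$\log\Ra$, up to absolute constants, under any prescribed upper bounds on the
minima. We record two consequences.

\begin{corollary}\label{cor}\
\begin{enumerate}[i)]
\item Let $(t_n)$ be a sequence of positive numbers. The infimum of
$\Ra(K,\Lambda)$ over all $K\in\Kon$ and $\Lambda$ with $\lambda_n\leq t_n$
tends to $1$ if $n^{3/2}t_n\to0$, and to $0$ if $n^{3/2}t_n\to\infty$.
\item If $c>0$ is such that $\Ra(K,\Lambda)\geq\prod_{i=1}^n(1-c\lambda_i)$
for all $K\in\Kon$ and $\Lambda$ with $c\lambda_n\leq1$, then
$c\geq n/416-1/2$.
\end{enumerate}
\end{corollary}

Hence the critical size of the minima is $n^{-3/2}$. The conjecture predicts
$n^{-1}$, whereas \eqref{eq:FL} only reaches $n^{-2}$. Moreover, no absolute
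constant in place of $1/2$ makes \eqref{eq:conj} true.

Finally, we remark that our lower bounds pass from sums to integrals one
direction at a time, a method that goes back to Davenport \cite{Davenport}.
For polytopes containing a large Euclidean ball, volume and lattice point
number were compared by Kannan and Vempala \cite{KV} via randomized rounding.
No Euclidean assumption is made here.

\section{Bodies with few lattice points}\label{s:examples}

We begin with the negative part of Theorem~\ref{thm:main}.

\begin{example}\label{ex:cube}
Let $n\geq3$, let $m\in\N$ be even, and consider
\[
K=[-m,m]^n,\qquad\Lambda=\bigl\{\vz\in\Z^n:z_1+z_2+z_3\text{ is even}\bigr\}.
\]
Then $\det\Lambda=2$. Since $\Lambda\subset\Z^n$ contains the linearly
independent vectors $\ve_1+\ve_2$, $\ve_1-\ve_2$, $\ve_1+\ve_3$,
$\ve_4,\dots,\ve_n$, all minima equal $1/m$. So \eqref{eq:conj} predicts at
least $(2m-1)^n/2$ interior lattice points. But $\sum_{|k|<m}(-1)^k=-1$, and
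therefore
\[
\LE(\inte K,\Lambda)=\frac{(2m-1)^3-1}{2}\,(2m-1)^{n-3}<\frac{(2m-1)^n}{2}.
\]
For $n=3$ and $m=2$ there are $13$ points, against a prediction of $27/2$.
\end{example}

The deficit in this example is small. An exponential one is obtained from the
sum of a cube and a long cross-polytope.

\begin{proof}[Proof of Theorem~\ref{thm:tau} ii)]
Let $\beta_i=\min\{1,n\mu_i\}/3$, and for $r>0$ let
\[
K_r=\bigl\{\vx\in\R^n:\Phi(\vx)\leq r\bigr\},\qquad
\Phi(\vx)=\sum_{i=1}^n\beta_i\left(|x_i|-\frac12\right)_+,
\]
where $t_+=\max\{t,0\}$. Then
\begin{align*}
\int_0^\infty\LE(K_r,\Z^n)e^{-r}\dlat r&=\sum_{\vz\in\Z^n}e^{-\Phi(\vz)}
=\prod_{i=1}^n\left(1+\frac1{\sinh(\beta_i/2)}\right),\\
\int_0^\infty\vol(K_r)e^{-r}\dlat r&=\int_{\R^n}e^{-\Phi(\vx)}\dlat\vx
=\prod_{i=1}^n\left(1+\frac2{\beta_i}\right).
\end{align*}
For $0<x\leq1/6$, the estimate $\sinh x\geq x+x^3/6$ gives
$1/\sinh x\leq1/x-x/7$, and so
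\[
\frac{1+1/\sinh x}{1+1/x}\leq1-\frac{x^2}{7(1+x)}\leq1-\frac{6x^2}{49}.
\]
We apply this with $x=\beta_i/2$. If $r$ is chosen at random with density
proportional to $\vol(K_r)e^{-r}$, we obtain
\begin{equation}\label{eq:mean}
\E\,\frac{\LE(K_r,\Z^n)}{\vol(K_r)}\leq e^{-\tau/300}.
\end{equation}

This $r$ is distributed as $\Phi(X)+\xi$, where $X$ has density proportional
to $e^{-\Phi}$ and $\xi$ is an independent standard exponential variable. The
$n$ summands of $\Phi(X)$ are independent. The $i$-th one is standard
exponential with probability $2/(2+\beta_i)\geq6/7$ and is zero otherwise, so
its variance is at most $1$. Thus $r$ has mean at least $6n/7+1$ and variance
at most $n+1$. A median differs from the mean by at most one standard
deviation, and $6n/7+1-\sqrt{n+1}\geq n/3$. Hence $r\geq n/3$ with probability
at least $1/2$.

By \eqref{eq:mean}, some $r\geq n/3$ satisfies
$\Ra(K_r,\Z^n)\leq2e^{-\tau/300}$. Since $(r/\beta_i)\ve_i\in K_r$ and the
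$\beta_i$ are non-decreasing, we have
$\lambda_i(K_r,\Z^n)\leq\beta_i/r\leq\mu_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part i) is immediate from Theorem~\ref{thm:tau}, because
$\tau(t_n,\dots,t_n)=\min\{n,n^3t_n^2\}$. In part ii) we may assume
$c\leq n/2$. Then the polytope of Theorem~\ref{thm:tau}~ii) with
$\mu_1=\dots=\mu_n=1/n$ yields $4^{-c}\leq(1-c/n)^n\leq2e^{-n/300}$.
\end{proof}

\section{Bounds for large bodies}\label{s:large}

Let $h_K$ be the support function and $S_K$ the surface area measure of
$K\in\Kon$. For a linear subspace $L$, the cone-volume of $K$ in $L$ is
\[
V_K(L)=\frac1n\int_{S^{n-1}\cap L}h_K(\vu)\,\dlat S_K(\vu).
\]
We use the following subspace concentration inequality, which for polytopes
is contained in \cite{HSW}.

\begin{theorem}[B\"or\"oczky, Lutwak, Yang \& Zhang, \cite{BLYZ}]\label{thm:cone}
For $K\in\Kon$ and every linear subspace $L$,
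\[
V_K(L)\leq\frac{\dim L}{n}\vol(K).
\]
\end{theorem}

Let $L_j=\lin\{\ve_1,\dots,\ve_j\}$. For a bounded convex set $A\subset\R^n$
and $1\leq j\leq n$, we denote by $F_j^A(x_j,\dots,x_n)$ the
$(j-1)$-dimensional volume of the section of $A$ on which the last $n-j+1$
coordinates have the given values. In particular, $F_1^A$ is the indicator
function of $A$. By the Brunn--Minkowski inequality, $F_j^A$ is log-concave.

If $\vx'\in\R^{n-j}$ lies in the interior of the projection of $K$ onto the
last $n-j$ coordinates, then $F_j^K(\cdot,\vx')$ is supported on an interval
$[a(\vx'),b(\vx')]$ and is continuous on it. Its jumps at the two ends take
over the role of the facets in \eqref{eq:HSW}. We collect them in
\[
J_j(K)=\int\Bigl(F_j^K\bigl(a(\vx'),\vx'\bigr)+F_j^K\bigl(b(\vx'),\vx'\bigr)\Bigr)\dlat\vx',
\]
where no integration is performed for $j=n$. The next lemma is the argument of
\cite{HSW} and \cite{HHH} in this setting.

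\begin{lemma}\label{lem:abel}
Let $K\in\Kon$ contain $\ve_1,\dots,\ve_n$, and let
$0<\lambda_1\leq\dots\leq\lambda_n$. Then
\[
\sum_{j=1}^n\lambda_jJ_j(K)\leq\vol(K)\sum_{j=1}^n\lambda_j.
\]
\end{lemma}

\begin{proof}
Let $B^-$ and $B^+$ be the unions of the sections of $K$ over the points
$(a(\vx'),\vx')$ and $(b(\vx'),\vx')$, respectively. These are disjoint
subsets of the boundary of $K$, and each of their points has an outer normal
in $L_{j-1}^\perp$. The volumes of their projections onto $\ve_j^\perp$ add up
to $J_j(K)$. Almost every boundary point has a unique normal, and so
\[
J_j(K)\leq\int_{S^{n-1}\cap L_{j-1}^\perp}|u_j|\,\dlat S_K(\vu).
\]
The integrand vanishes on $L_j^\perp$, and it is at most $h_K(\vu)$ because
$\pm\ve_j\in K$. With $v_j=nV_K(L_j^\perp)/\vol(K)$, this means
$J_j(K)\leq(v_{j-1}-v_j)\vol(K)$. Now $v_0=n$, $v_n=0$, and $v_j\leq n-j$ by
Theorem~\ref{thm:cone}. Hence
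\[
\sum_{j=1}^n\lambda_j(v_{j-1}-v_j)
=n\lambda_1+\sum_{j=1}^{n-1}(\lambda_{j+1}-\lambda_j)v_j\leq\sum_{j=1}^n\lambda_j.\qedhere
\]
\end{proof}

For a function $f$ on $\R$, a mesh $\lambda>0$ and a shift $c\in\R$, let
\[
\mathrm{err}(f;\lambda,c)=\sum_{k\in\Z}f(c+k\lambda)-\frac1\lambda\int_\R f.
\]
We split this into the contributions of the intervals of length $\lambda$
centered at the points $c+k\lambda$. Each contribution is, in absolute value,
at most half the variation of $f$ on the interval. If $f$ is Lipschitz there,
it is also at most $\lambda/8$ times the variation of $f'$. In particular,
\begin{equation}\label{eq:errsup}
|\mathrm{err}(f;\lambda,c)|\leq\sup f
\end{equation}
for compactly supported log-concave $f$.

\begin{lemma}\label{lem:jump}
Let $K_\nu\to K$ in $\Kon$ and $A_\nu=\inte K_\nu$. Let $\vx'_\nu\to\vx'$,
where $\vx'$ is as above, and put $f=F_j^K(\cdot,\vx')$,
$f_\nu=F_j^{A_\nu}(\cdot,\vx'_\nu)$, $a=a(\vx')$ and $b=b(\vx')$. If
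$\lambda_\nu\to0$, then for arbitrary shifts $c_\nu$,
\[
\limsup_{\nu\to\infty}|\mathrm{err}(f_\nu;\lambda_\nu,c_\nu)|\leq\frac{f(a)+f(b)}2.
\]
\end{lemma}

\begin{proof}
We fix a small $\eta>0$ and choose $a_\nu\to a+\eta$ and $b_\nu\to b-\eta$ in
$c_\nu+\lambda_\nu(\Z+1/2)$. On compact subsets of $(a,b)$, the convex
functions $-\log f_\nu$ converge uniformly to $-\log f$. So the variation of
$f_\nu'$ on $[a_\nu,b_\nu]$ stays bounded, and this interval contributes
$O(\lambda_\nu)$.

Since $f_\nu$ is unimodal, its variation on $(-\infty,a_\nu]$ is at most
\[
2\sup_{t\leq a_\nu}f_\nu(t)-f_\nu(a_\nu).
\]
The volume of a section is upper semicontinuous as a function of the body and
of the position. Hence the upper limit of this expression is at most
$2\max_{[a,a+\eta]}f-f(a+\eta)$, which tends to $f(a)$ as $\eta\to0$. The
interval $[b_\nu,\infty)$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
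Let $\vz_1,\dots,\vz_n\in\Lambda$ be linearly independent with
$\|\vz_i\|_K=\lambda_i$. After a linear transformation we have
$\vz_i=\lambda_i\ve_i$, and so $\pm\ve_i\in K$. The sublattice $\Lambda_0$
generated by the $\vz_i$ has determinant $\lambda_1\cdots\lambda_n$, and
\eqref{eq:mink} gives $\vol(K)\leq2^n$. Every $\vx\in K$ spans, together with
the $\pm\ve_k$, $k\neq i$, and $-\vx$, a cross-polytope of volume
$2^n|x_i|/n!$. Therefore $K\subseteq[-n!,n!]^n$, and $K$ ranges in a compact
subset of $\Kon$.

Let $A=\inte K$. Since $\Lambda$ consists of $\det\Lambda_0/\det\Lambda$
cosets of $\Lambda_0$, it is enough to show that for small $\lambda_n$ and all
$\vc\in\R^n$,
\begin{equation}\label{eq:coset}
\bigl|\lambda_1\cdots\lambda_n\,\#\bigl(A\cap(\vc+\Lambda_0)\bigr)-\vol(K)\bigr|
\leq\left(\frac12+\e\right)\vol(K)\sum_{j=1}^n\lambda_j.
\end{equation}
Suppose that this fails along a sequence of data with $\lambda_n\to0$. We
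suppress the index of the sequence and assume that the bodies $K$ converge to
some $K_\infty$. Let $\Gamma_j=\prod_{i=j}^n(c_i+\lambda_i\Z)$ and
\[
I_j=\lambda_j\cdots\lambda_n\sum_{\vx\in\Gamma_j}F_j^A(\vx),\qquad I_{n+1}=\vol(K).
\]
The left hand side of \eqref{eq:coset} is $|I_1-I_{n+1}|$, and
\[
\frac{I_j-I_{j+1}}{\lambda_j}=\lambda_{j+1}\cdots\lambda_n
\sum_{\vx'\in\Gamma_{j+1}}\mathrm{err}\bigl(F_j^A(\cdot,\vx');\lambda_j,c_j\bigr).
\]
We regard the right hand side as the integral over $\R^{n-j}$ of a step
function, whose value at a point is the summand at the nearest point of
$\Gamma_{j+1}$. By \eqref{eq:errsup} these step functions are uniformly
bounded, and they are supported in a fixed bounded set. At a point outside the
projection of $K_\infty$ they eventually vanish, and in the interior of the
projection Lemma~\ref{lem:jump} applies. So Fatou's lemma gives
\[
|I_j-I_{j+1}|\leq\lambda_j\left(\frac12J_j(K_\infty)+o(1)\right).
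\]
Summing over $j$ and applying Lemma~\ref{lem:abel} to $K_\infty$, we obtain
\eqref{eq:coset} for all late members of the sequence, a contradiction.
\end{proof}

\section{Bounds in terms of the dimension}\label{s:general}

To control the dependence on $n$, we remove the jumps by smoothing the
boundary of $K$. Let
\[
\psi(t)=\frac1{1+e^t},\qquad p=-\psi'.
\]
Then $|p'|\leq p$ and $p(t)\leq e^{-|t|}$. We denote by $Z$ a random variable
with density $p$. It is symmetric, exceeds $t$ with probability $\psi(t)$, and
satisfies $\E e^{xZ}=\pi x/\sin(\pi x)$ for $0<x<1$.

\begin{lemma}\label{lem:line}
Let $\varphi:\R\to\R$ be convex and $\beta$-Lipschitz, with
$\varphi(t)\to\infty$ as $|t|\to\infty$. Then $f=\psi\circ\varphi$ satisfies
\[
\left|\sum_{k\in\Z}f(k)-\int_\R f\right|\leq\frac{\beta^2}8\int_\R p\circ\varphi.
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $\varphi$ is smooth. The trapezoidal rule
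shows that the difference equals $\int\kappa f''$, where
$\kappa(t)=\{t\}(1-\{t\})/2\in[0,1/8]$. Since $\int f''=0$, its absolute value
is at most $\frac18\int(f'')_+$. By convexity,
\[
f''=-(p'\circ\varphi)\,\varphi'^2-(p\circ\varphi)\,\varphi''\leq\beta^2\,p\circ\varphi.\qedhere
\]
\end{proof}

Now let $K\in\Kon$, and let $\vz_1,\dots,\vz_n\in\Lambda$ be linearly
independent with $\|\vz_i\|_K=\lambda_i$. For a parameter $b>0$, for $r\in\R$
and $0\leq j\leq n$, we define $f_r(\vx)=\psi\bigl(b(\|\vx\|_K-r)\bigr)$ and
\[
H_j(r)=\int_{[0,1]^j}\sum_{\vy\in\Lambda}f_r(\vy+u_1\vz_1+\dots+u_j\vz_j)\,\dlat\vu.
\]
So $H_0(r)$ is the sum of $f_r$ over $\Lambda$. The point of the next lemma is
that averaging along $\vz_j$ costs a change of the radius which is only
quadratic in $\lambda_j$.

\begin{lemma}\label{lem:shift}
Let $0\leq k\leq n$, suppose that $b\lambda_j\leq2$ for $j\leq k$, and let
$\delta=(b/4)\sum_{j\leq k}\lambda_j^2$. Then for all $r\in\R$,
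\[
H_k(r-\delta)\leq H_0(r)\leq H_k(r+\delta).
\]
\end{lemma}

\begin{proof}
We split $\Lambda$ into cosets of $\Z\vz_j$ and apply Lemma~\ref{lem:line}
with $\beta=b\lambda_j$ on each line. Since
$\partial_rf_r(\vx)=b\,p\bigl(b(\|\vx\|_K-r)\bigr)$, the result is
\[
|H_{j-1}(r)-H_j(r)|\leq\frac{b\lambda_j^2}8H_j'(r).
\]
From $|p'|\leq p$ we get $H_j'(r+t)\geq e^{-b|t|}H_j'(r)$. So for
$0\leq t\leq1/b$,
\[
|H_j(r\pm t)-H_j(r)|\geq\frac{1-e^{-bt}}bH_j'(r)\geq\frac t2H_j'(r).
\]
With $t=b\lambda_j^2/4$ this gives $H_j(r-t)\leq H_{j-1}(r)\leq H_j(r+t)$, and
we iterate over $j=1,\dots,k$.
\end{proof}

Let $L=\lin\{\vz_1,\dots,\vz_k\}$, and let $\Lambda'$ be the orthogonal
projection of $\Lambda$ onto $L^\perp$. It is a lattice of rank $m=n-k$. For
$\rho>0$ we put
\[
W(\rho)=\frac1{\det(\Lambda\cap L)}\sum_{\vx\in\Lambda'}\vol_k\bigl(\inte(\rho K)\cap(\vx+L)\bigr),
\]
and we set $W(\rho)=0$ for $\rho\leq0$. The average in the definition of $H_k$
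replaces the lattice points in each $\vx+L$ by a uniform measure of the same
density. Since $f_r(\vy)$ is the probability that $\|\vy\|_K<r+Z/b$, we have
\begin{equation}\label{eq:HW}
H_k(r)=\E\,W(r+Z/b).
\end{equation}
The $m$ remaining directions are handled by two classical counting arguments.

\begin{lemma}\label{lem:W}
For $\rho>0$ and $\theta\geq1$,
\[
W(\rho)\geq2^{-m}\rho^n\frac{\vol(K)}{\det\Lambda}\quad\text{ and }\quad
W(\theta\rho)\leq3^m\theta^nW(\rho).
\]
\end{lemma}

\begin{proof}
Let $M\subset L^\perp$ be a bounded $o$-symmetric convex set. Some translate
of $M/2$ contains at least $2^{-m}\vol_m(M)/\det\Lambda'$ points of
$\Lambda'$, and their differences lie in $M$. So this number is a lower bound
for $\#(M\cap\Lambda')$. Next, let $q=\lceil2\theta\rceil\leq3\theta$. If
$\vx,\vy\in\theta M\cap\Lambda'$ are congruent modulo $q\Lambda'$, then
$(\vx-\vy)/q\in M\cap\Lambda'$. Thus
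$\#(\theta M\cap\Lambda')\leq(3\theta)^m\#(M\cap\Lambda')$.

The function $F(\vx)=\vol_k(\inte(\rho K)\cap(\vx+L))$ on $L^\perp$ is even and
log-concave, and replacing $\rho$ by $\theta\rho$ turns it into
$\theta^kF(\vx/\theta)$. We apply the two estimates to the sets $\{F>t\}$,
integrate over $t>0$, and use $\det\Lambda=\det(\Lambda\cap L)\det\Lambda'$.
\end{proof}

We can now return from the smooth cut-off to the body itself.

\begin{proof}[Proof of Theorem~\ref{thm:tau} i)]
We write $\Ra=\Ra(K,\Lambda)$ and $\LE=\LE(\inte K,\Lambda)$.

For the first bound we may assume $\tau\leq1/9$. Then $\tau=n^2s^2$ with
$s^2=\sum_i\lambda_i^2$. We take $k=n$ and $b=2/s$, so that $\delta=1/b$ in
Lemma~\ref{lem:shift}. The function $2\psi(t+\log3)-\psi(t)$ is at most $1$,
and it is non-positive for $t\geq0$. Hence
\[
\LE\geq2H_0\left(1-\frac{\log3}b\right)-H_0(1)
\geq2H_n\left(1-\frac{1+\log3}b\right)-H_n\left(1+\frac1b\right).
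\]
By \eqref{eq:HW}, $H_n(r)=\E\bigl[(r+Z/b)_+^n\bigr]\vol(K)/\det\Lambda$. Let
$x=n/b=\sqrt\tau/2\leq1/6$. Using $1+n(t-1)\leq t_+^n\leq e^{n(t-1)}$, we find
\[
\Ra\geq2\bigl(1-(1+\log3)x\bigr)-\frac{\pi xe^x}{\sin(\pi x)}.
\]
The last fraction equals $\E e^{x(1+Z)}$, so it is convex in $x$. Its value is
$1$ at $x=0$ and less than $5/4$ at $x=1/6$. Therefore it is at most $1+3x/2$,
and $\Ra\geq1-6x=1-3\sqrt\tau$.

For the second bound, let $k$ be the number of minima which are at most
$1/(2n)$, and let $s^2=\sum_{i\leq k}\lambda_i^2$. Then $\tau\geq n^2s^2+m/4$.
We take $b=4n$, so that $\delta=ns^2$, and we define $\eta$ and $\rho$ by
\[
2n\eta=\log(32\cdot3^m)+4n\delta,\qquad\rho=1-\eta-\delta.
\]
We claim that
\begin{equation}\label{eq:claim}
\Ra\geq\frac14\,2^{-m}\,4^{-n(\eta+\delta)}.
\end{equation}
If $\rho<1/2$, this follows from $\Ra\geq2^{-n}$. So let $\rho\geq1/2$. For
$\|\vy\|_K\geq1$ we have $f_{1-\eta}(\vy)\leq2e^{-b\eta}f_1(\vy)$. Together with
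Lemma~\ref{lem:shift}, this yields
\[
\LE\geq H_0(1-\eta)-2e^{-4n\eta}H_0(1)\geq H_k(\rho)-2e^{-4n\eta}H_k(1+\delta).
\]
By \eqref{eq:HW} we have $H_k(\rho)\geq W(\rho)/2$. Lemma~\ref{lem:W} gives
\begin{align*}
H_k(1+\delta)&\leq3^mW(\rho)\,\E\left(1+\frac{\eta+2\delta+|Z|/b}{\rho}\right)^n\\
&\leq3^mW(\rho)\,e^{2n\eta+4n\delta}\,\E e^{|Z|/2}
\leq4\cdot3^mW(\rho)\,e^{2n\eta+4n\delta}.
\end{align*}
By the choice of $\eta$, we conclude that $\LE\geq W(\rho)/4$. Now
\eqref{eq:claim} follows from Lemma~\ref{lem:W}, since $1-t\geq4^{-t}$ on
$[0,1/2]$.

Finally, $n(\eta+\delta)=\frac12\log(32\cdot3^m)+3n^2s^2$. So the right hand
side of \eqref{eq:claim} is at least
\[
\frac1{45}\exp\left(-\frac32m-5n^2s^2\right)\geq\frac1{45}\,e^{-6\tau}.\qedhere
\]
\end{proof}

\begin{remark}
We do not know whether there is an absolute constant $C$ such that
\[
\Ra(K,\Lambda)\geq\exp\left(-Cn^2\sum_{i=1}^n\lambda_i^2\right)
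\prod_{i=1}^n\left(1-\frac{\lambda_i}2\right)
\]
whenever $\lambda_n\leq2$. This would combine the first order term of
Theorem~\ref{thm:first} with the second order term of Theorem~\ref{thm:tau}.
\end{remark}

\section{Bounds in the plane}\label{s:plane}

In dimension two, the count along the flag can be carried out without error
terms. In view of Example~\ref{ex:cube}, only this case of
Theorem~\ref{thm:main} remains, since an open interval of length $\ell$
contains at least $\ell-1$ integers, which settles $n=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=2$]
We may assume $\Lambda=\Z^2$ and $\|\ve_1\|_K=\lambda_1$. Let $a=1/\lambda_1$
and $b=1/\lambda_2$, so that $a\geq b\geq1/2$, and let $\rho=1-1/(2b)$. We have
to prove
\[
\LE:=\LE(\inte K,\Z^2)\geq T:=\left(1-\frac1{2a}\right)\rho\vol(K).
\]
Let $h$ be the largest second coordinate of a point of $K$. Then $h\geq b$.
The length $\ell(y)$ of the horizontal chord at height $y$ is an even concave
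function on $[-h,h]$ with $\ell(0)=2a$. Let $g_k$ be the number of interior
lattice points at height $k$. Then $g_0=2\lceil a\rceil-1$, and
$g_k\geq\lceil\ell(k)\rceil-1$ for $|k|<h$.

If $b\leq1$, then \eqref{eq:mink} gives $T\leq(2a-1)(2b-1)\leq g_0$. So let
$b>1$ from now on.

\smallskip
\emph{The case $\ell(1)\leq1$.} Let $-\kappa$ be the slope of a supporting line
of $\ell$ at $1$. Then $\kappa\geq2a-\ell(1)>0$ and
$\kappa(h-1)\leq\ell(1)\leq1$. We bound $\ell$ by the minimum of this line and
$2a$. With $s=a-1$ and $t=b-1$, this gives
\[
\vol(K)\leq2a\left(2-\frac{2a-2\ell(1)}\kappa\right)\leq4a(1-st).
\]
Since $2\rho\leq1+t$, we get $T\leq(1+2s)(1+t)(1-st)$. For $s\geq1$ this is at
most $1+2s\leq g_0$. For $s<1$ we have $g_0=3$. If $s\leq1/2$, then $T\leq3$
because $t\leq s$. If $1/2<s<1$, then $(1+t)(1-st)\leq1+(1-s)^2/(4s)$, and so
$T\leq2+s^2\leq3$. Hence we may assume $\ell(1)>1$, and thus $g_1\geq1$.

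\smallskip
\emph{Reduction to trapezoids.} Let $Y=\rho h$ and $H=Y+1/2$. Then
$b\leq H\leq h$. We write $H=N+\theta$ with $N\in\N$ and $0\leq\theta<1$. We
count the heights $|k|<N$ with weight $1$ and the heights $\pm N$ with weight
$\theta$, so the total weight is $2Y$. With $d=1-\ell/(2a)$ and
\[
\gamma=2(\lceil a\rceil-a)+2(1-\theta)g_N\geq0,
\]
we obtain
\begin{align*}
\LE-\gamma&\geq2Y(2a-1)-4a\left(\sum_{k=1}^{N-1}d(k)+\theta d(N)\right),\\
T&=2Y(2a-1)-2(2a-1)\rho\int_0^hd(y)\,\dlat y.
\end{align*}
On $[0,h)$ the function $d$ is convex and non-decreasing, with $d(0)=0$ and
$d\leq1$. It is therefore an integral of the functions $(y-c)_+/(h-c)$,
$0\leq c<h$, with respect to a measure of total mass at most $1$. By
linearity, it suffices to show for every such $c$ that
\begin{equation}\label{eq:D}
D:=\frac{2aM}w-(2a-1)\rho w\leq\gamma,
\end{equation}
where $w=h-c$ and $M=2\sum_{k=1}^{N-1}(k-c)_++2\theta(N-c)_+$. Putting
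$E=M-\rho^2w^2$, we have
\begin{equation}\label{eq:DE}
D=\frac{2aE}w-\frac{a-b}b\,\rho w.
\end{equation}
So \eqref{eq:D} holds whenever $E\leq0$, in particular for $c\geq N$. For
$c<N$, let $x=H-c$ and $u=\lfloor c\rfloor+1-c$. Summing the arithmetic
progression and using $h\geq H$, we get
\begin{equation}\label{eq:M}
M=x^2-x+\theta(1-\theta)+u(1-u),\qquad
\rho w\geq\frac YH\,x=\left(1-\frac1{2H}\right)x.
\end{equation}

\smallskip
\emph{The case $1\leq c<N$.} By \eqref{eq:M},
\[
E\leq\theta(1-\theta)+u(1-u)-\frac{xc}{x+c}.
\]
The last fraction is increasing in $x$ and in $c$. For $x_0=u+\theta$ we have
$x\geq x_0$ and $c\geq2-u\geq2-x_0$. So the fraction is at least
$x_0-x_0^2/2\geq x_0-u^2-\theta^2$, and thus $E\leq0$.

\smallskip
\emph{The case $0\leq c<1$.} Let $\phi=|\theta-1/2|=|Y-N|$ and
$\beta=b-Y\leq1/2$. Now $\rho w=Y-\rho c$, and \eqref{eq:M} gives
\[
E=\frac{c\beta}b-\rho^2c^2-\phi^2.
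\]
We may assume $E>0$. Then $\beta>0$, and maximizing over $c$ shows that
\begin{equation}\label{eq:E}
0<E\leq\left(\frac\beta{2b-1}\right)^2-\phi^2,\qquad
\frac\beta{2b-1}=\frac\beta{2Y-1+2\beta}\leq\frac1{4Y}.
\end{equation}

First let $N=1$. Then $\phi<1/(4Y)$ implies $\theta<3/4$, and so
$\gamma>g_1/2\geq1/2$. On the other hand, $M=2\theta u\leq x^2/2$ and
$w\geq x$. Since $Y/H\geq1/2$ and $a\geq1$, we find with \eqref{eq:M}
\[
D\leq x\left(a-(2a-1)\frac YH\right)\leq x\left(1-\frac YH\right)=\frac x{2H}\leq\frac12.
\]

Now let $N\geq2$. Then $Y\geq3/2$, and \eqref{eq:E} gives successively
$\phi<1/6$, $Y>11/6$ and $E<1/50$. It also gives $\phi<\beta$, and hence
$N<b<N+2/3$. In particular $\rho>3/4$. Moreover, $H>7/3$ implies
$w>H-1>4H/7\geq4b/7$. Inserting these bounds into \eqref{eq:DE} and using
$b>2$, we obtain
\[
D\leq\frac7{100}\cdot\frac ab-\frac37(a-b)\leq\frac7{100}-\frac{39}{100}(a-b).
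\]
If $a-b\geq1/5$, then $D<0$. Otherwise $N<a<N+13/15$, and so
$\gamma>4/15>D$. This proves \eqref{eq:D} in all cases.
\end{proof}

\end{document}
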